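\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sub}{\op{Sub}}
\newcommand{\conv}{\op{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The weights of affine Demazure modules}
\author{Claude}
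\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the set of weights of every Demazure module of every affine Lie algebra. A lattice point of the Demazure weight polytope is a weight unless the smallest face containing it is a proper face parallel to the null root. In particular, all interior lattice points are weights. On the remaining faces we give an exact criterion, which in the untwisted case asks whether one explicit interval contains an integer. We also find the minimal set of inequalities for the polytope. The main step is a saturation theorem for the submodules of an arbitrary nilpotent module over a preprojective algebra of finite or affine type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\g$ be a Lie algebra of finite or affine type, with root lattice $Q$ and Weyl group $W$. A dominant integral weight $\lambda$ and an element $w\in W$ determine a Demazure module $V_\lambda^w$. The convex hull of its weights is the \emph{Demazure weight polytope} $P_\lambda^w$. We call the elements of $P_\lambda^w\cap(\lambda+Q)$ \emph{lattice points}. Every weight is a lattice point, and a lattice point which is not a weight will be called a \emph{hole}.

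In type $A$, Monical, Tokcan and Yong \cite{MTY} conjectured that there are no holes, and Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved it. Besson, Jeralds and Kiers \cite{BJK1} extended this to the classical types, $F_4$ and $G_2$, and conjectured it in type $E$. Their later paper \cite{BJK3} lists $E_7$ and $E_8$ as open. Related results in type $A$ concern nonsymmetric Macdonald polynomials \cite{BB} and Bruhat interval polytopes \cite{Ye}.

For untwisted affine $\g$, the paper \cite{BJK2} cuts out $P_\lambda^w$ by inequalities attached to coweights of positive, negative and zero level, and it describes the vertices on each face. It leaves two questions open: which lattice points are weights, and which inequalities are needed. We answer both.

\subsection{Results in the affine setting}
Let $\delta$ be the null root. We call a proper face of $P_\lambda^w$ \emph{semi-infinite} if it is parallel to $\delta$. Such a face can only be cut out by coweights of level zero, which are the ones governed in \cite{BJK2} by the semi-infinite Bruhat order.

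\begin{theorem}\label{main1}
Let $\g$ be any affine Lie algebra, twisted or untwisted. If $\mu$ is a hole of $V_\lambda^w$, then the smallest face of $P_\lambda^w$ containing $\mu$ is semi-infinite. In particular, every lattice point in the relative interior of $P_\lambda^w$ is a weight.
\end{theorem}

Semi-infinite faces can contain holes (Example \ref{example}), and Theorem \ref{allaffine} locates them in every affine type. For untwisted $\g$ the answer takes the following form. Let $F$ be a semi-infinite face, on which a coweight $\eta$ is minimized. The finite roots vanishing on $\eta$ form a Levi subsystem, with irreducible components $\mathring\Phi_1,\dots,\mathring\Phi_s$. At most one of them is not of type $A$. In Section \ref{faces} we construct an extremal weight $q\lambda$ and a Minkowski decomposition
\[
F=q\lambda-(G_1+\dots+G_s),\qquad G_k\subset \R\mathring\Phi_k\oplus\R\delta ,
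\]
where $q\lambda-G_k$ is a Demazure weight polytope for the affinization of $\mathring\Phi_k$.

\begin{theorem}\label{main2}
Let $\g$ be untwisted, and let $\mu$ be a lattice point in the relative interior of a semi-infinite face $F$. Write $q\lambda-\mu=\xi_1+\dots+\xi_s+n\delta$ with $\xi_k\in\Z\mathring\Phi_k$. Then $\mu$ is a weight of $V_\lambda^w$ if and only if each interval
\[
I_k=\{t\in\R:\ \xi_k+t\delta\in G_k\}
\]
contains an integer. This holds automatically for every component of type $A$, and also when $s=1$.
\end{theorem}

Together, these theorems decide for every $\mu$ whether $V_\lambda^w(\mu)\ne0$. For untwisted $\g$ they also give a saturation factor of $2$, or $6$ in type $E_8^{(1)}$ (Corollary \ref{factor}). The minimal set of inequalities is a by-product of the description of faces (Theorem \ref{facets}).

\subsection{Submodules of preprojective modules}
The proof requires a statement that goes well beyond Demazure modules. For a finite-dimensional nilpotent module $M$ over a preprojective algebra, let $\Sub(M)\subset Q$ be the set of dimension vectors of its submodules. The convex hull $P(M)$ of this set is the Harder--Narasimhan polytope of \cite{BKT}.

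\begin{theorem}\label{main3}
In finite type, $\Sub(M)=P(M)\cap Q$. In affine type, $\Sub(M)$ contains every point of $Q$ in the relative interior of $P(M)$.
\end{theorem}

No genericity is assumed on $M$. For generic modules in simply-laced finite type, $P(M)$ runs through all Mirkovi\'c--Vilonen polytopes \cite{BK,BKT}. For representations of Dynkin quivers, a linear criterion for the existence of a subrepresentation is due to M\"ollenhoff and Reineke \cite{MR}. Saturation of such polytopes for general representations was raised by Fei \cite{Fei}. The finite-type half of Theorem \ref{main3}, which we need for the faces, also contains the conjecture of \cite{BJK1}.

Several tools are borrowed. Demazure modules were realized through preprojective modules by Savage and Tingley \cite{ST}. The reflection functors are those of Baumann and Kamnitzer \cite{BK}, and their action on torsion-free classes is familiar from \cite{BKT,Miz}. Moving a parabolic subsystem by a longest element is the elementary step of \cite{BH}. We prove the versions that we use. The new ingredients are the induction in Section \ref{monoids} and the passage from cones to polytopes in Section \ref{polytopes}. We make no claim about indefinite types or about the values of the multiplicities.

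\subsection{Outline of paper}
Section \ref{prelim} fixes notation, and Section \ref{modules} identifies Demazure weights with dimension vectors of submodules. In Section \ref{monoids} we prove the analogue of Theorem \ref{main3} for cones, and in Section \ref{polytopes} we deduce the theorem itself. Section \ref{faces} describes the weights on a face and determines the facets. Section \ref{weights} proves Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries on root systems and Demazure sets}\label{prelim}

Let $(a_{ij})_{i,j\in I}$, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, be a generalized Cartan matrix. We assume that it is of finite type (possibly decomposable) or of affine type. Choose positive integers $d_i$ so that $(\alpha_i,\alpha_j)=d_ia_{ij}$ is symmetric. We write $\Phi$ for the set of real roots and $\N=\Z_{\ge0}$. For $J\subset I$ put
\[
Q_J=\sum_{i\in J}\Z\alpha_i,\qquad Q_J^+=\sum_{i\in J}\N\alpha_i,\qquad \Phi_J=\Phi\cap Q_J.
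\]
If $J$ is of finite type, $w_J$ denotes the longest element of $W_J$. Coweights are real, and after twisting by a multiple of $\delta$ we may take all weights to be real as well.

We use the following standard facts \cite[Ch.~4--6]{Kac}.
\begin{enumerate}[label=(\roman*)]
\item In finite type, the form on $\R Q$ is positive definite and the inverse Cartan matrix has nonnegative entries.
\item In affine type, the form is positive semidefinite with radical spanned by $\delta=\sum a_i\alpha_i$, where all $a_i$ are positive integers. Every proper subset of $I$ is of finite type.
\item In affine type, a coweight $\eta$ whose level $\langle\delta,\eta\rangle$ is nonzero is $W$-conjugate to a dominant or an antidominant coweight.
\end{enumerate}

For $\beta\in\Phi^+$ and a set $\cS$ of integral weights, define
\[
\D_\beta\cS=\{\mu-k\beta:\ \mu\in\cS,\ k\in\Z,\ 0\le k\le\langle\mu,\beta^\vee\rangle\}.
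\]
This set is a union of unbroken $s_\beta$-invariant strings. We abbreviate $\D_{\alpha_i}$ to $\D_i$.

\begin{definition}
A \emph{Demazure set} is a set of the form $\D_{i_1}\cdots\D_{i_\ell}\{\lambda\}$, where $\lambda$ is dominant integral. The word $i_1,\dots,i_\ell$ need not be reduced.
\end{definition}

We apply the terms lattice point, hole and semi-infinite face to any Demazure set and its convex hull.

\section{Preprojective modules and Demazure weights}\label{modules}

\subsection{Modules}
To cover all types at once we use modulated graphs \cite{DR}. Fix a finite field $\Bbbk$ and an extension $\Bbbk_i$ of degree $d_i$ for each $i$. (For a symmetric matrix, take $d_i=1$ and any field $\Bbbk$.) For $i\ne j$, choose a vector space $E_{ij}$ over the compositum of $\Bbbk_i$ and $\Bbbk_j$, of dimension $-d_ia_{ij}$ over $\Bbbk$, so that $E_{ji}$ is its $\Bbbk$-dual. The trace forms make the functors $E_{ij}\otimes_{\Bbbk_j}-$ and $E_{ji}\otimes_{\Bbbk_i}-$ adjoint to each other on both sides.

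For a family $X=(X_i)$ of finite-dimensional $\Bbbk_i$-spaces, set
\[
\widetilde X_i=\bigoplus_{j\ne i}E_{ij}\otimes_{\Bbbk_j}X_j,\qquad \dim X=\sum_i(\dim_{\Bbbk_i}X_i)\,\alpha_i .
\]
With dimensions taken over $\Bbbk_i$, we have
\begin{equation}\label{pairing}
\langle\dim X,\alpha_i^\vee\rangle=2\dim X_i-\dim\widetilde X_i .
\end{equation}
Suppose that linear maps $\inn_i:\widetilde X_i\to X_i$ are given. Fix a total order on $I$. The adjoints of the components $E_{ji}\otimes X_i\to X_j$, with sign $+$ for $j>i$ and $-$ for $j<i$, assemble into a map $\out_i:X_i\to\widetilde X_i$. The preprojective relations are
\[
\inn_i\circ\out_i=0\qquad(i\in I).
\]
Let $S_i$ be the representation of dimension $\alpha_i$. Throughout, a \emph{module} is a representation which satisfies these relations and has all its composition factors among the $S_i$.

For a module $X$ and a fixed $i$, let $X^\circ\subset X$ be the submodule obtained by replacing $X_i$ with the image of $\inn_i$. Its map $\inn_i$ is surjective, and $X/X^\circ$ is a sum of copies of $S_i$.

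\subsection{Reflection functors}
The relations at the vertices $j\neq i$ involve $X_i$ only through the endomorphism $\out_i\inn_i$ of $\widetilde X_i$. We therefore get new modules by factoring this endomorphism differently. Define $\Sigma_iX$ by replacing $X_i$ with $\ker\inn_i$. The new $\out_i$ is the inclusion, and the new $\inn_i$ is $\out_i\inn_i$. Dually, define $\Sigma_i^*X$ by replacing $X_i$ with $\op{coker}\out_i$. There are natural maps $\Sigma_i^*X\to X\to\Sigma_iX$ which are the identity away from $i$, so both objects are again modules.

The following properties come directly from the definitions, the snake lemma and \eqref{pairing}.
\begin{enumerate}[label=(R\arabic*)]
\item $\Sigma_i$ and $\Sigma_i^*$ are inverse equivalences between the modules with $\inn_i$ surjective and the modules with $\out_i$ injective. These equivalences act on dimension vectors by $s_i$.
\item $\Sigma_i$ preserves injections. The functor $\Sigma_i^*$ preserves short exact sequences whose terms have $\out_i$ injective.
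\end{enumerate}

\subsection{Demazure weights}

\begin{proposition}\label{realize}
Let $\cS=\D_{i_1}\cdots\D_{i_\ell}\{\lambda\}$ be a Demazure set. Then $\cS=\lambda-\Sub(M)$ for some module $M$, and $\cS\subset\D_i\cS$ for every $i$.
\end{proposition}

\begin{proof}
Put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. A \emph{framing} of a module $X$ is a family of linear maps $\phi_j:X_j\to\Bbbk_j^{\lambda_j}$ such that each $(\out_j,\phi_j)$ is injective. The zero module is framed. Given a framed $X$, define $X'$ by replacing $X_i$ with $\ker\inn_i\oplus\Bbbk_i^{\lambda_i}$. The new $\out_i$ and $\phi_i$ are the two projections, and the new $\inn_i$ is $(\out_i,\phi_i)\inn_i$. Then $X'$ is a framed module, and $(\out_i,\phi_i)$ embeds $X$ in $X'$. It is enough to show that
\[
\lambda-\Sub(X')=\D_i(\lambda-\Sub(X)).
\]

If $N\subset X'$ is a submodule, then $N^\circ\subset X$. The submodules of $X'$ which agree with $N^\circ$ away from $i$ correspond to the subspaces lying between $N_i^\circ$ and $(\widetilde N_i\cap\ker\inn_i)\oplus\Bbbk_i^{\lambda_i}$. By \eqref{pairing}, the dimensions of these two spaces differ by $\langle\mu^\circ,\alpha_i^\vee\rangle$, where $\mu^\circ=\lambda-\dim N^\circ$. Hence $\lambda-\Sub(X')$ is the union of the strings $\D_i\{\mu^\circ\}$. If $N\subset X$, then $\D_i\{\lambda-\dim N\}\subset\D_i\{\mu^\circ\}$. This proves the equality.
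\end{proof}

\begin{corollary}\label{demset}
If $w=s_{i_1}\cdots s_{i_\ell}$ is reduced, then the set of weights of $V_\lambda^w$ is $\D_{i_1}\cdots\D_{i_\ell}\{\lambda\}$.
\end{corollary}

\begin{proof}
Suppose that $s_iw>w$ and that the weights of $V_\lambda^w$ form a Demazure set $\cS$. The module $V_\lambda^{s_iw}$ contains $V_\lambda^w$ and is stable under the $\mathfrak{sl}_2$ of $\alpha_i$. So its weights include $\D_i\cS$. By the Demazure character formula \cite[Ch.~8]{Kum}, each of its weights lies on the $\alpha_i$-string between $\mu$ and $s_i\mu$ for some $\mu\in\cS$. That string lies in $\D_i\cS$, because $\cS\subset\D_i\cS$.
\end{proof}

\section{Monoids of dimension vectors}\label{monoids}

\subsection{Admissible monoids}
A \emph{torsion-free class} is a nonempty class of modules closed under isomorphisms, submodules and extensions.

\begin{definition}
A submonoid $\Gamma\subset Q$ is \emph{admissible} if $\Gamma=\{\dim X:X\in\cF\}$ for some torsion-free class $\cF$.
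\end{definition}

Given any collection of modules, the iterated extensions of their submodules form a torsion-free class. So the monoid generated by the dimension vectors of these submodules is admissible. In particular, the monoid $\N\Sub(M)$ generated by $\Sub(M)$ is admissible. So is $Q_J^+$, and so is any sum of admissible monoids.

Composition series give two further properties of an admissible $\Gamma$. Its span is $\R Q_{I'}$ for some $I'\subset I$. If it meets $Q_K$ in a nonzero vector, then it contains $\alpha_i$ for some $i\in K$. Note also that $\alpha_i\notin\Gamma$ exactly when $\out_i$ is injective for every module in $\cF$.

\begin{lemma}\label{simple}
Let $\Gamma$ be admissible and let $i\in I$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha_i\in\Gamma$, then $\Gamma=\N\alpha_i+s_i\Gamma'$ for some admissible $\Gamma'$.
\item If $\alpha_i\notin\Gamma$, then $\N\alpha_i+s_i\Gamma$ is admissible.
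\item If $\alpha_i\notin\Gamma$, and $\gamma\in\Gamma$ satisfies $\langle\gamma,\alpha_i^\vee\rangle>0$, then $\gamma-\alpha_i\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF$ be a torsion-free class giving $\Gamma$.

(a) Let $\cF'$ consist of the modules $Y$ with $\out_i$ injective and $\Sigma_i^*Y\in\cF$. By (R2) it is closed under extensions. If $Y\in\cF'$ and $Y'\subset Y$, then the kernel of $\Sigma_i^*Y'\to\Sigma_i^*Y$ is a sum of copies of $S_i\in\cF$. Hence $\Sigma_i^*Y'\in\cF$. So $\cF'$ is a torsion-free class, and its monoid $\Gamma'$ satisfies $s_i\Gamma'\subset\Gamma$. Conversely, if $X\in\cF$, then $\Sigma_iX^\circ\in\cF'$ by (R1). Thus $\dim X\in\N\alpha_i+s_i\Gamma'$.

(b) The monoid generated by $\alpha_i$ and the sets $\Sub(\Sigma_i^*Y)$, for $Y\in\cF$, is admissible. It contains $\N\alpha_i+s_i\Gamma$. If $N\subset\Sigma_i^*Y$, then $\Sigma_iN^\circ$ embeds in $\Sigma_i\Sigma_i^*Y\cong Y$. So $\dim N^\circ\in s_i\Gamma$, which gives the other inclusion.

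(c) Take $X\in\cF$ of dimension $\gamma$. Since $\out_i$ is injective and $\inn_i\out_i=0$, the rank of $\inn_i$ is at most $\dim\widetilde X_i-\dim X_i$. By \eqref{pairing} this is less than $\dim X_i$. A hyperplane of $X_i$ containing the image of $\inn_i$ defines a submodule of dimension $\gamma-\alpha_i$.
\end{proof}

\begin{lemma}\label{longest}
Let $\Gamma$ be admissible, and let $K\subset I$ be of finite type.
\begin{enumerate}[label=(\alph*)]
\item If $Q_K^+\subset\Gamma$, then $\Gamma=Q_K^++w_K\Gamma'$ for some admissible $\Gamma'$ containing no $\alpha_i$ with $i\in K$.
\item If $\Gamma$ contains no $\alpha_i$ with $i\in K$, then $Q_K^++w_K\Gamma$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in W_K$, let $R(u)$ be the monoid generated by $\Phi^+\cap u\Phi^-$. It contains $\alpha_i$ if and only if $s_iu<u$. Moreover $R(w_K)=Q_K^+$.

(a) Apply Lemma \ref{simple}(a) repeatedly, with indices $i_1,i_2,\ldots$ in $K$. The roots $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ lie in $\Gamma$, so they are positive and the word is reduced. The process therefore stops. At the end, $\Gamma=R(u)+u\Gamma'$ with $u\in W_K$ and $\Gamma'\cap Q_K=0$. Intersecting with $Q_K$ gives $Q_K^+=R(u)$, so $u=w_K$.

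(b) We show by induction on the length of $u\in W_K$ that $R(u)+u\Gamma$ is admissible. This monoid meets $Q_K$ in $R(u)$. If $i\in K$ and $s_iu>u$, it does not contain $\alpha_i$. Lemma \ref{simple}(b) then shows that $R(s_iu)+s_iu\Gamma$ is admissible.
\end{proof}

\subsection{Localization}
For $J\subset I$ of finite type, put
\[
\Gamma_J=\Gamma+Q_J .
\]
Given $\chi\in Q$, let $\bar\chi$ be the average of its $W_J$-orbit. It is the unique point of $\chi+\R Q_J$ with $\langle\bar\chi,\alpha_i^\vee\rangle=0$ for all $i\in J$. If the coefficients of $\chi$ outside $J$ are nonnegative, then all coefficients of $\bar\chi$ are nonnegative, by (i).

Suppose that $j\notin J$ and that $K=J\cup\{j\}$ is of finite type. Define $j'\in K$ by $w_K\alpha_j=-\alpha_{j'}$, and put $J'=K\setminus\{j'\}$. Then $w_KQ_{J'}=Q_J$. Also, $w_K\bar\chi$ is the average of the $W_{J'}$-orbit of $w_K\chi$.

\begin{lemma}\label{cross}
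In this situation, let $\Gamma$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha_j\in\Gamma_J$, then $\Gamma_J=\N\alpha_j+w_K\Gamma'_{J'}$ for some admissible $\Gamma'$.
\item If $\alpha_j\notin\Gamma_J$, then $\Gamma_J-\N\alpha_j=w_K\Gamma'_{J'}$ for some admissible $\Gamma'$.
\item If $\alpha_j\notin\Gamma_J$, and $\chi\in\Gamma_J-\N\alpha_j$ satisfies $\langle\bar\chi,\alpha_j^\vee\rangle\ge0$, then $\chi\in\Gamma_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $\Gamma$ by $\Gamma+Q_K^+$ does not change $\Gamma_J$. Apply Lemma \ref{longest}(a) and add $Q_J$.

(b) By Lemma \ref{longest}(a), we have $\Gamma+Q_J^+=Q_J^++w_J\Gamma^1$, where $\Gamma^1$ is admissible and contains no $\alpha_i$ with $i\in J$. Since $W_J$ acts trivially on $Q/Q_J$, we get $\Gamma_J=\Gamma^1+Q_J$. In particular $\alpha_j\notin\Gamma^1$. By Lemma \ref{longest}(b), we may take $\Gamma'=Q_K^++w_K\Gamma^1$.

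(c) Among the elements $\gamma\in\Gamma^1$ with $\gamma\in\chi+k\alpha_j+Q_J$ for some $k\ge0$, choose one of least height. Suppose that $k\ge1$. By Lemma \ref{simple}(c) and minimality, $\langle\gamma,\alpha_i^\vee\rangle\le0$ for all $i\in K$. Let $\varpi=\sum_{i\in K}c_i\alpha_i^\vee$ pair to $1$ with $\alpha_j$ and to $0$ with $Q_J$. All $c_i$ are nonnegative by (i). Hence
\[
0\ge\langle\gamma,\varpi\rangle=\langle\bar\chi,\varpi\rangle+k=c_j\langle\bar\chi,\alpha_j^\vee\rangle+k>0,
\]
a contradiction. So $k=0$.
\end{proof}

\subsection{Saturation of cones}
For a submonoid $\Delta\subset Q$, let $C(\Delta)$ be the real convex cone it generates. Let $C^\circ(\Delta)$ denote all of $C(\Delta)$ in finite type, and its relative interior in affine type. In both cases we have the following two properties \cite[\S6]{Roc}. First, $C^\circ(\Delta+\Delta')=C^\circ(\Delta)+C^\circ(\Delta')$. Second, if $x\in C^\circ(\Delta)$ and $y\in C(\Delta)$, then the segment $[x,y)$ lies in $C^\circ(\Delta)$.

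We begin with the case that is special to affine type.

\begin{lemma}\label{null}
In affine type, let $\Gamma$ be admissible and $J\subsetneq I$. If $\chi\in Q\cap C^\circ(\Gamma_J)$ and $\bar\chi=c\delta$ with $c>0$, then $\chi\in\Gamma_J$.
\end{lemma}

\begin{proof}
The span of $\Gamma_J$ contains $\delta$, so it is all of $\R Q$. The cone $C(\Gamma_J)$ is invariant under translation by $\R Q_J$. Hence $\delta$ is an interior point of it.

If $\alpha_j\in\Gamma_J$ for all $j$, then $\chi\in\Gamma_J$, because the coefficients of $\chi$ outside $J$ are positive. Otherwise choose $j$ with $\alpha_j\notin\Gamma_J$. Then $K=J\cup\{j\}$ is a proper subset of $I$. Indeed, some module in the torsion-free class has $S_j$ as a composition factor, and so has a submodule in which $S_j$ occurs exactly once. If $K=I$, this would put $\alpha_j$ in $\Gamma_J$.

Now take $\Gamma'$ from Lemma \ref{cross}(b). The triple $(\Gamma',J',w_K\chi)$ again satisfies our hypotheses. By Lemma \ref{cross}(c), it suffices to prove the lemma for this new triple. So we need only show that this replacement cannot be repeated forever.

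Suppose that it can. Let $(\Gamma^n,J_n)$ be the data after $n$ steps, and let $j_n$ and $K_n$ be the choices made next. Put $u_n=w_{K_0}\cdots w_{K_{n-1}}$ and $\Delta_n=u_n\Gamma^n_{J_n}$. Then
\[
\Delta_0=\Gamma_J,\qquad \Delta_{n+1}=\Delta_n-\N\,u_n\alpha_{j_n}.
\]
Let $\rho_n(\gamma)$ be the sum of the coefficients of $u_n^{-1}\gamma$ outside $J_n$. The linear form $\rho_n$ is nonnegative on $\Delta_n$, but takes the value $-1$ on $\Delta_{n+1}$. So the forms $\rho_n$ are pairwise distinct. On the other hand, each is integral on $Q$, is nonnegative on $\Delta_0$, and satisfies $\rho_n(\delta)\le\sum a_i$. Since $\delta$ is interior to $C(\Delta_0)$, there are only finitely many such forms. This is a contradiction.
\end{proof}

\begin{proposition}\label{cone}
Let $\Gamma$ be admissible, and let $J\subset I$ be of finite type. Then $Q\cap C^\circ(\Gamma_J)\subset\Gamma_J$.
\end{proposition}

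\begin{proof}
Let $\chi\in Q\cap C^\circ(\Gamma_J)$. The coefficients of $\bar\chi$ are nonnegative, and their denominators are bounded independently of $\chi$ and $J$. We use induction on $|I\setminus J|$, and for fixed $|I\setminus J|$, on the height of $\bar\chi$.

Suppose first that $\langle\bar\chi,\alpha_j^\vee\rangle\le0$ for all $j$. Then $(\bar\chi,\bar\chi)\le0$. Either $\bar\chi=0$, in which case $\chi\in Q_J$, or the type is affine and Lemma \ref{null} applies.

Now suppose that $\langle\bar\chi,\alpha_j^\vee\rangle>0$. Then $j\notin J$. The set $K=J\cup\{j\}$ is of finite type: in affine type, $K=I$ would contradict $(\bar\chi,\delta)=0$. The vector $\bar\chi$ is dominant for $W_K$ and is not fixed by it. So $w_K\bar\chi$ has smaller height than $\bar\chi$, and the induction hypothesis applies to $J'$ and $w_K\chi$.

\emph{Case 1: $\alpha_j\in\Gamma_J$.} By Lemma \ref{cross}(a), $\Gamma_J=\N\alpha_j+\Delta$ with $\Delta=w_K\Gamma'_{J'}$. Hence $\chi-m\alpha_j\in C^\circ(\Delta)$ for some real $m\ge0$. Since $\Gamma_K=\Z\alpha_j+\Delta$, it follows that $\chi\in C^\circ(\Gamma_K)$. By induction on $|I\setminus J|$, there is an integer $k$ with $\chi-k\alpha_j\in\Delta$.

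If $k\ge0$, we are done. If $k<0$, then $\chi$ lies on the segment $[\chi-m\alpha_j,\ \chi-k\alpha_j)$, and so $\chi\in C^\circ(\Delta)$. Thus $w_K\chi\in C^\circ(\Gamma'_{J'})$. By induction on the height, $\chi\in\Delta\subset\Gamma_J$.

\emph{Case 2: $\alpha_j\notin\Gamma_J$.} The coefficient of $\alpha_j$ in $\bar\chi$ is positive, since $\langle\bar\chi,\alpha_j^\vee\rangle>0$. So $\alpha_j$ lies in the span of $\Gamma_J$. The monoids $\Gamma_J\subset\Gamma_J-\N\alpha_j$ therefore have the same span, and $\chi\in C^\circ(\Gamma_J-\N\alpha_j)$. By Lemma \ref{cross}(b) and induction on the height, $\chi\in\Gamma_J-\N\alpha_j$. Lemma \ref{cross}(c) gives $\chi\in\Gamma_J$.
\end{proof}

\section{Lattice points of $P(M)$}\label{polytopes}

Proposition \ref{cone} writes a lattice point as a sum of dimension vectors of submodules. To obtain a single submodule, we interpolate between two filtrations.

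\begin{definition}
A \emph{labelling} of a module $M$ consists of a $\Bbbk_i$-basis of each $M_i$ and a real number $f(v)$ for each basis vector $v$. We require that the vectors with label at least $t$ span a submodule $M^{\ge t}$, for every $t$. The labelling is \emph{strict} if the structure maps send each $M^{\ge t}$ into the span of the vectors with label greater than $t$. Its \emph{weight} is
\[
\op{wt}f=\sum_i\sum_{v\in M_i}f(v)\,\alpha_i .
\]
\end{definition}

In coordinates, the requirement says that $f(v')\ge f(v)$ whenever $v'$ occurs in the image of $v$ under a structure map. Strictness says that $f(v')>f(v)$. Both strictness and the weight depend only on the filtration $(M^{\ge t})$.

Two flags in a vector space have a common adapted basis. So any two labellings $f$ and $g$ may be written in the same basis. For $a,b\ge0$, the function $af+bg$ is then a labelling of weight $a\op{wt}f+b\op{wt}g$. It is strict if $f$ is strict and $a>0$. A submodule $N$ gives a labelling of weight $\dim N$ with labels in $\{0,1\}$.

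\begin{lemma}\label{labels}
The polytope $P(M)$ is the set of weights of labellings with labels in $[0,1]$. Its relative interior is the set of weights of strict labellings with labels in $(0,1)$.
\end{lemma}

\begin{proof}
If the labels lie in $[0,1]$, then $\op{wt}f=\int_0^1\dim M^{\ge t}\,dt\in P(M)$. The converse follows by taking convex combinations of the labellings given by submodules.

The labels of a strict labelling with values in $(0,1)$ can be perturbed independently. The resulting weights fill a neighborhood in the span of the $\alpha_i$ with $M_i\ne0$. So the original weight lies in the relative interior.

Conversely, a composition series gives a strict labelling $f_0$ with values in $(0,1)$. A point $\gamma$ of the relative interior can be written as $\varepsilon\op{wt}f_0+(1-\varepsilon)\gamma_1$, with $0<\varepsilon<1$ and $\gamma_1\in P(M)$. If $f_1$ has weight $\gamma_1$ and labels in $[0,1]$, then $\varepsilon f_0+(1-\varepsilon)f_1$ is as required.
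\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use induction on the length of $M$. Let $\gamma\in P(M)\cap Q$, and in affine type assume that $\gamma$ lies in the relative interior. Choose a labelling $f$ of weight $\gamma$ with labels in $[0,1]$. In affine type, choose it strict with labels in $(0,1)$.

The polytope $P(M)$ contains $0$ and generates the cone of $\N\Sub(M)$, so $\gamma\in C^\circ(\N\Sub(M))$. By Proposition \ref{cone} with $J=\varnothing$, the vector $\gamma$ is a sum of dimension vectors of submodules of $M$. Adding the corresponding labellings gives a labelling $g$ of weight $\gamma$ with labels in $\N$.

If all labels of $g$ are $0$ or $1$, then $\gamma\in\Sub(M)$. Otherwise some label is at least $2$. Then there is an $s\in[0,1)$ such that $h=(1-s)f+sg$ has largest label exactly $1$. This labelling has weight $\gamma$ and labels in $[0,1]$. In affine type it is strict and its labels are positive.

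The vectors with label $1$ span a nonzero submodule $M'$. The other vectors give a labelling of $M/M'$ of weight $\gamma-\dim M'$. By Lemma \ref{labels}, this point lies in $P(M/M')$, and in its relative interior in affine type. By induction it is the dimension vector of a submodule of $M/M'$. The preimage of that submodule has dimension $\gamma$.
\end{proof}

\section{Faces of $P_\lambda^w$}\label{faces}

From now on the type is affine. Let $\cS=\D_{i_1}\cdots\D_{i_\ell}\{\lambda\}$ and $P=\conv\cS$. For a coweight $\eta$, let $\cS^\eta$ and $P^\eta$ be the subsets on which $\langle\,\cdot\,,\eta\rangle$ is minimal. Put
\[
\Phi_\eta=\{\beta\in\Phi:\langle\beta,\eta\rangle=0\},\qquad\Phi_\eta^+=\Phi_\eta\cap\Phi^+.
\]
The vertices of $P^\eta$ were described in \cite[\S10]{BJK2}, where it is also remarked that $P^\eta$ is a weight polytope for a subalgebra. We need the corresponding statement for all weights on the face.

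\subsection{The weights on a face}
Read the word from left to right, starting with $q_0=e$. At step $m$, look at the root $\beta=q_{m-1}\alpha_{i_m}$.
\begin{itemize}
\item If $\langle\beta,\eta\rangle>0$, put $q_m=q_{m-1}s_{i_m}$.
\item If $\langle\beta,\eta\rangle<0$, put $q_m=q_{m-1}$.
\item If $\langle\beta,\eta\rangle=0$, put $q_m=q_{m-1}$ and \emph{record} $\beta$.
\end{itemize}
Let $q=q_\ell$, and let $\beta_1,\dots,\beta_p$ be the recorded roots, in order. Let $B_1,\dots,B_r$ be the connected components of the set $B=\{\beta_1,\dots,\beta_p\}$ under non-orthogonality.

\begin{proposition}\label{face}
We have $\cS^\eta=\D_{\beta_1}\cdots\D_{\beta_p}\{q\lambda\}$. The recorded roots are simple roots of $\Phi_\eta^+$, and $q\lambda$ is dominant for $\Phi_\eta^+$. Each $B_k$ is linearly independent, with Cartan matrix of finite or affine type. Finally,
\[
\cS^\eta=q\lambda-(\cT_1+\dots+\cT_r),
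\]
where $\cT_k\subset\N B_k$ and $q\lambda-\cT_k$ is a Demazure set for $B_k$.
\end{proposition}

\begin{proof}
For any Demazure set $\cS'$, the set $\D_i\cS'$ contains $\cS'$ and is $s_i$-invariant. Hence
\[
(\D_i\cS')^\eta=\begin{cases}
(\cS')^\eta,&\langle\alpha_i,\eta\rangle<0,\\
\D_i\big((\cS')^\eta\big),&\langle\alpha_i,\eta\rangle=0,\\
s_i\big((\cS')^{s_i\eta}\big),&\langle\alpha_i,\eta\rangle>0 .
\end{cases}
\]
Iterating gives the first formula.

If $\langle\alpha_i,\eta\rangle\ne0$, then $s_i$ maps $\Phi_{s_i\eta}^+$ onto $\Phi_\eta^+$. So $q_m$ maps $\Phi^+_{q_m^{-1}\eta}$ onto $\Phi_\eta^+$ for every $m$. It follows that $q\lambda$ is dominant for $\Phi_\eta^+$. It also follows that each recorded $\beta$ is positive and that $s_\beta$ permutes $\Phi_\eta^+\setminus\{\beta\}$. That is, $\beta$ is simple in $\Phi_\eta^+$.

Distinct $\beta,\beta'\in B$ satisfy $(\beta,\beta')\le0$. Otherwise the positivity of $s_\beta\beta'$ and $s_{\beta'}\beta$ would make each root higher than the other. Since the form is semidefinite, $B_k$ has a Cartan matrix of finite or affine type. A linear relation on $B_k$ would lie in the kernel of that matrix, so its coefficients would all have the same sign. This is impossible for positive roots.

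For the last formula, let $\cT_k$ be defined by applying only the operators $\D_\beta$ with $\beta\in B_k$. The operator $\D_\beta$ commutes with translation by vectors orthogonal to $\beta$, so the formula follows.
\end{proof}

If $B_k$ is of affine type, then its null root is a positive multiple of $\delta$.

\begin{lemma}\label{finiteface}
Let $F$ be a face of $P$ that is not parallel to $\delta$, allowing $F=P$. Then $F=P^\eta$ for some $\eta$ of nonzero level. For such an $\eta$, the set $B$ is part of a base of $v\Phi_J$, for some $v\in W$ and $J\subsetneq I$.
\end{lemma}

\begin{proof}
The coweights $\eta$ with $P^\eta=F$ form a nonempty open subset of the annihilator of $F-F$. So some of them do not vanish on $\delta$. By (iii) we then have $\Phi_\eta=v\Phi_J$, and Proposition \ref{face} applies.
\end{proof}

\subsection{The untwisted case and the facets}
Suppose that $\g$ is untwisted, with finite root system $\mathring\Phi$, and that $\eta$ has level zero. Let $\mathring\Phi_1,\dots,\mathring\Phi_s$ be the irreducible components of $\mathring\Phi\cap\Phi_\eta$. Then $\Phi_\eta$ is the disjoint union of the untwisted affine root systems
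\[
\Phi_k=\mathring\Phi_k+\Z\delta .
\]
Define $G_k$ to be the sum of the polytopes $\conv\cT_j$ over those $j$ with $B_j\subset\Phi_k$. Then $q\lambda-G_k$ is the convex hull of a Demazure set for $\Phi_k$, and
\[
P^\eta=q\lambda-(G_1+\dots+G_s).
\]
This is the decomposition used in Theorem \ref{main2}.

Returning to an arbitrary $\eta$, read the recorded roots from right to left. Call $\beta_m$ \emph{active} if $\langle q\lambda,\beta_m^\vee\rangle>0$, or if $(\beta_m,\beta_{m'})\ne0$ for some active $\beta_{m'}$ with $m'>m$.

\begin{theorem}\label{facets}
The direction space of $P^\eta$ is spanned by the active roots. Hence the valid inequality
\[
\langle\mu,\eta\rangle\ge\langle q\lambda,\eta\rangle
\]
defines a facet if and only if the active roots span a space of dimension $\dim P-1$.

Suppose that $\g$ is untwisted and $\dim P=|I|$, and let $\eta$ be one of the coweights in the list of \cite[\S6]{BJK2}. Thus $\eta$ is $W$-conjugate to a fundamental coweight, to the negative of one, or to a finite fundamental coweight. The inequality of $\eta$ is needed exactly in the following cases:
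\begin{enumerate}[label=(\alph*)]
\item $\eta$ has nonzero level, and every simple root of $\Phi_\eta^+$ is active;
\item $\eta$ has level zero, every simple root of some $\Phi_k$ is active, and in each other $\Phi_k$ at most one simple root fails to be active.
\end{enumerate}
Here coweights that differ by a central element give the same inequality and are counted once.
\end{theorem}

\begin{proof}
By Proposition \ref{realize}, $\cT_k$ is the set $\Sub(M_k)$ for a module $M_k$ over the preprojective algebra of $B_k$. A composition series shows that $\cT_k$ spans the same space as the elements of $B_k$ that occur in it.

Apply the operators $\D_{\beta_p},\dots,\D_{\beta_1}$ in turn. A root $\beta$ that has not yet occurred enters at $\D_\beta$ exactly when some current weight pairs positively with $\beta^\vee$. Distinct recorded roots pair nonpositively. So this happens exactly when $\langle q\lambda,\beta^\vee\rangle>0$, or when $\beta$ is non-orthogonal to a root that has already occurred. This proves the first statement.

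For the listed coweights of nonzero level, $\Phi_\eta$ is a finite root system of rank $|I|-1$. This gives (a). In level zero, the active roots must span $\bigoplus_k\R\mathring\Phi_k\oplus\R\delta$. A proper subset of the base of $\Phi_k$ is linearly independent modulo $\delta$, while the whole base spans $\R\mathring\Phi_k\oplus\R\delta$. This gives (b).
\end{proof}

\section{Weights of $V_\lambda^w$}\label{weights}

We keep the notation of Section \ref{faces}. By Corollary \ref{demset}, it is enough to work with Demazure sets.

\begin{proof}[Proof of Theorem \ref{main1}]
We prove the theorem for an arbitrary Demazure set $\cS$ of affine type. Let $\mu$ be a lattice point, and let $F$ be the smallest face of $P$ containing it. If $F=P$, then $\mu\in\cS$ by Proposition \ref{realize} and the affine case of Theorem \ref{main3}.

Suppose that $F$ is not parallel to $\delta$, and choose $\eta$ as in Lemma \ref{finiteface}. Then $B$ is of finite type and is part of a $\Z$-basis of $Q$. Write $q\lambda-\mu=\sum_k\gamma_k$ with $\gamma_k\in\conv\cT_k$. Since $q\lambda-\mu\in Q$, each $\gamma_k$ lies in $\Z B_k$. By Proposition \ref{realize} and the finite case of Theorem \ref{main3}, $\gamma_k\in\cT_k$. Hence $\mu\in\cS$.
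\end{proof}

The next theorem describes the weights in every affine type.

\begin{theorem}\label{allaffine}
Let $\mu$ lie in the relative interior of the face $P^\eta$. Then $\mu\in\cS$ if and only if
\[
q\lambda-\mu=\gamma_1+\dots+\gamma_r\qquad\text{for some }\gamma_k\in(\conv\cT_k)\cap\Z B_k .
\]
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{face}. Conversely, given such a decomposition, we show that $\gamma_k\in\cT_k$ for each $k$. If $B_k$ is of finite type, this follows from Theorem \ref{main3}.

Suppose that $B_k$ is affine and $\gamma_k\notin\cT_k$. Apply Theorem \ref{main1}, in the form just proved, to the Demazure set $q\lambda-\cT_k$. It shows that $\gamma_k$ lies on a proper face of $\conv\cT_k$ parallel to $\delta$. A linear form on $\R B_k$ that cuts out this face vanishes on $\delta$. It therefore equals $(x,\cdot\,)$ for some $x\in\R B_k$.

The form $(x,\cdot\,)$ vanishes on all the other $B_j$. So it is nonconstant on $P^\eta$ and attains an extreme value at $\mu$. This contradicts the assumption that $\mu$ is in the relative interior.
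\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The root lattice of a Levi subsystem is saturated, so the $\xi_k$ do lie in $\Z\mathring\Phi_k$, and $n\in\Z$. Since $\mu\in F$, the intervals $I_k$ are nonempty and $n\in I_1+\dots+I_s$.

The recorded roots in $\Phi_k$ are part of its base, which is a $\Z$-basis of $\Z\mathring\Phi_k\oplus\Z\delta$. Theorem \ref{allaffine} therefore says that $\mu$ is a weight if and only if
\begin{equation}\label{split}
n=n_1+\dots+n_s\qquad\text{for some }n_k\in I_k\cap\Z .
\end{equation}
This proves that the condition is necessary. It also settles the case $s=1$.

Next let $t$ be an endpoint of $I_k$. The smallest face of $G_k$ containing $\xi_k+t\delta$ is not parallel to $\delta$. Apply Lemma \ref{finiteface} to the affine system $\Phi_k$. It shows that this face lies in a translate of $v(\R Q_J)$ by an element of $\Z\Phi_k$. Here $v$ is in the Weyl group of $\Phi_k$, and $J$ is a proper subset of its base. For a node $i\notin J$, the $i$-th coefficient of $v^{-1}\xi_k+t\delta$ is then an integer. Thus
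\begin{equation}\label{marks}
t\in\tfrac1{a_i}\Z,\qquad\text{where $a_i$ is a coefficient of $\delta$ in the base of $\Phi_k$.}
\end{equation}
In type $A$ all these coefficients are $1$, so $I_k$ has integer endpoints.

Number the components so that $\mathring\Phi_2,\dots,\mathring\Phi_s$ are of type $A$. Then $n-(I_2+\dots+I_s)$ is an interval with integer endpoints, and it meets $I_1$. If $I_1$ contains an integer, then so does the intersection. Take this integer as $n_1$. Every integer in $I_2+\dots+I_s$ is a sum of integers from the separate intervals, so \eqref{split} holds.
\end{proof}

\begin{corollary}\label{factor}
Let $\g$ be untwisted, and let $\mu$ be a lattice point of $P_\lambda^w$. Then $N\mu$ is a weight of $V_{N\lambda}^w$, where $N=6$ in type $E_8^{(1)}$ and $N=2$ in all other types.
\end{corollary}

\begin{proof}
For a Demazure set we have $\conv(\D_i\cS)=\conv(\cS\cup s_i\cS)$. So replacing $(\lambda,\mu)$ by $(N\lambda,N\mu)$ multiplies $P$, the polytopes $G_k$ and the intervals $I_k$ by $N$. By Theorems \ref{main1} and \ref{main2}, we need only consider a semi-infinite face with $s\ge2$.

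By inspection of the Dynkin diagrams, a component of a disconnected Levi subsystem is either classical, or is $E_6$ inside $E_8$. The coefficients of $\delta$ are at most $2$ in the classical types and at most $3$ for $E_6$. By \eqref{marks}, each interval $NI_k$ has integer endpoints.
\end{proof}

The following example shows that the test in Theorem \ref{main2} cannot be omitted.

\begin{example}\label{example}
In type $C_4^{(1)}$, write $\alpha_0=\delta-2e_1$, $\alpha_i=e_i-e_{i+1}$ for $1\le i\le3$, and $\alpha_4=2e_4$. Let $\lambda$ be regular, and take the reduced word
\[
w=s_0s_4s_2\,q\,s_2,\qquad q=s_3s_4s_3s_2s_1s_0s_1 .
\]
Let $\eta$ be the level-zero coweight with coordinates $(0,1,1,0)$. The procedure of Section \ref{faces} reflects at each letter of $q$, and it records
\[
\alpha_0,\qquad\alpha_4,\qquad\alpha_2,\qquad q\alpha_2=\delta-\alpha_2 .
\]
The component of type $A_1$ contributes a polygon containing $0$ and $\delta$. The component of type $C_2$ contributes a rectangle with sides along $\alpha_0$ and $\alpha_4$. Hence $P^\eta$ contains
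\[
\mu=q\lambda-\tfrac12(\alpha_0+\alpha_4+\delta)=q\lambda-(\delta-e_1+e_4),
\]
which is a lattice point. For the $C_2$ component, $\xi=e_4-e_1$ and the interval is $\{1/2\}$. The point $\mu$ is indeed a hole: every element of $\Z B$ has even $e_1$-coordinate, while $q\lambda-\mu$ does not.
\end{example}

\end{document}
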